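\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\xb}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title{Which powers are Golod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 13D40, 13A30}
\keywords{Powers of ideals, Golod rings, Koszul cycles, analytic spread}

\begin{abstract}
Let $I$ be a proper ideal of analytic spread $\ell$ in a regular local ring $Q$. We show that $Q/I^k$ is Golod for all $k\geq\max\{2,\ell-1\}$, and that this bound is optimal for every $\ell$ and in every characteristic.
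\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Noetherian local ring with residue field $K$, or a positively graded $K$-algebra. Write $H(R)$ for the homology of the Koszul complex on $n$ minimal generators of its maximal ideal. By a result of Serre, the Poincar\'e series $\sum_i\dim_K\Tor_i^R(K,K)t^i$ is termwise at most
\[
\frac{(1+t)^n}{1-t\sum_{i\geq 1}\dim_K H_i(R)t^i}.
\]
Rings for which equality holds are called {\em Golod}; see \cite[Section 5]{Av}.

Herzog \cite{He}, and then Herzog and Huneke \cite{HH}, proved that $S/I^k$ is Golod for all $k\geq 2$ when $I$ is a proper graded ideal in a polynomial ring $S$ over a field of characteristic $0$. Their argument uses both the grading and the characteristic. Ahangari Maleki \cite{AM} asked whether the conclusion holds in all characteristics, and for all proper ideals $I$ of a regular local ring $Q$. It holds for $k\gg 0$, with a bound that comes from the Artin--Rees lemma and depends on $I$ \cite{HWY,AM}. It holds for all $k\geq2$ if $I$ is a complete intersection (see \cite{AM}), if $I$ is a monomial ideal \cite{HA}, or if $\dim Q\leq 3$ \cite{LV}. In the last case Limbu and Vraciu show that every product of two proper ideals is Golod, which by an example of De Stefani \cite{DS} is false in dimension $4$.

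We determine the exponents for which the answer is positive in terms of the analytic spread $\ell(I)=\dim\bigoplus_j I^j/\mm I^j$. Recall that $\ell(I)$ is at most $\dim Q$, and at most the number of generators of $I$.

\begin{Theorem}
\label{one}
Let $I$ be a proper ideal in a regular local ring $Q$. Then $Q/I^k$ is Golod for all $k\geq\max\{2,\ell(I)-1\}$.
\end{Theorem}

In particular, the bound $k\geq\max\{2,\dim Q-1\}$ works for all ideals at once, and all powers $I^k$ with $k\geq 2$ are Golod if $\ell(I)\leq 3$. Mixed characteristic is allowed, and graded ideals are covered by localization. The next result shows that Theorem~\ref{one} is optimal, and that the question above has a negative answer for every exponent.

\begin{Theorem}
\label{two}
Let $k\geq 2$.
\begin{enumerate}
\item[(a)] A standard graded polynomial ring $S$ in at least $2k+2$ variables over a field of positive characteristic has a proper graded ideal $I$ such that $S/I^k$ is not Golod.
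\item[(b)] There is an integer $n(k)$ such that every regular local ring $Q$ of dimension at least $n(k)$ has a proper ideal $I$ with $\ell(I)=k+2$ such that $Q/I^k$ is not Golod.
\end{enumerate}
\end{Theorem}

Thus neither hypothesis of Herzog's theorem can be dropped. It also follows that the maps $\Tor^Q_i(Q/I^k,K)\to\Tor^Q_i(Q/I^{k-1},K)$ need not vanish for $i>0$, which answers \cite[Question 1.2]{AM}. We do not know the best bound in terms of $n=\dim Q$ alone. For $n\geq 4$ and in positive characteristic, the two theorems place it between $\lfloor n/2\rfloor$ and $n-1$.

For graded ideals we add a second bound, whose characteristic $0$ case is Herzog's theorem.

\begin{Theorem}
\label{three}
Let $I$ be a proper graded ideal in $S=K[x_1,\ldots,x_n]$, where $K$ is a field and $\deg x_i=a_i>0$. If $\chara K=0$, put $q=1$. If $\chara K=p>0$, let $q$ be the largest power of $p$ that divides one of the shifts in the graded minimal free resolution of $I^k$. If $k\geq 2q$, then $S/I^k$ is Golod.
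\end{Theorem}

The proof of Theorem~\ref{one} relies on vanishing theorems of Murayama \cite{Mu} and Bhatt \cite{Bh}. The exact Koszul complexes that we derive from them go back to Lipman's proof of the Brian\c con--Skoda theorem \cite{Li2}. Lazarsfeld and Lee \cite{LL} used such complexes to study syzygies of multiplier ideals, and mixed characteristic analogues of multiplier ideals are developed in \cite{HLS}. The proofs of Theorems~\ref{two} and~\ref{three} are elementary. As in the examples of Eisenbud and Mazur \cite{EM} on symbolic squares, the construction for Theorem~\ref{two}(a) exploits degrees that are divisible by $p$.

\section{Proof of Theorem 1}

Let $(Q,\mm)$ be a regular local ring with residue field $K$, and let $(\Kc,\partial)$ be the Koszul complex on a regular system of parameters $x_1,\ldots,x_n$. Let $J\subseteq\mm^2$ be an ideal and $R=Q/J$, so that $H(R)=H(\Kc/J\Kc)$. Fix a homogeneous basis $\mathcal S$ of $H_{\geq1}(R)$. By Golod's theorem (\cite{Go}, see \cite[Section 5.2]{Av}), $R$ is Golod if and only if there is a function $\gamma$ from the finite sequences in $\mathcal S$ to $\mm\Kc/J\Kc$ such that $\gamma(h)$ is a cycle representing $h$, and
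\begin{equation}
\label{massey}
\partial\gamma(h_1,\ldots,h_m)=\sum_{j=1}^{m-1}\overline{\gamma(h_1,\ldots,h_j)}\,\gamma(h_{j+1},\ldots,h_m)\qquad\text{for } m\geq2.
\end{equation}
Here $\bar a=(-1)^{i+1}a$ for $a$ of degree $i$.

We first replace these equations by a linear condition. Let $X$ be a Tate resolution of $K$ over $R$, that is, a DG algebra resolution obtained from $\Kc/J\Kc$ by adjoining variables of degree at least $2$.

\begin{Lemma}
\label{criterion}
Suppose that $H_1(R)\cdot H_1(R)=0$, and that the map $H_i(J\Kc)\to H_i(J\otimes_QX)$ is injective for all $i\geq2$. Then $R$ is Golod.
\end{Lemma}

\begin{proof}
Let $\TT$ be the free associative $\ZZ$-algebra on symbols $T_h$, $h\in\mathcal S$, where $T_h$ has degree $|T_h|=-|h|-1$. We form tensor products with $\TT$ by the usual sign rule, and a subscript $j$ denotes the component of word length $j$. Encode $\gamma$ by the series
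\[
w=\sum\pm\gamma(h_1,\ldots,h_m)\otimes T_{h_1}\cdots T_{h_m},
\]
where the sign is $\prod_{i<j}(-1)^{|T_{h_i}||T_{h_j}|}$. Then $w$ has degree $-1$, and (\ref{massey}) becomes $\partial w=w^2$. We construct lifts $w_j\in\mm\Kc\otimes\TT$ of its components by induction, starting with lifts of cycles that represent $\mathcal S$.

Let $m\geq 2$, and suppose that $w=w_1+\cdots+w_{m-1}$ solves the equation modulo $J$ in lengths less than $m$. We compute modulo words of length greater than $m$. Write
\[
\partial w-w^2=f+\rho,
\]
where $f\in J\Kc\otimes\TT$ has components of lengths $1,\ldots,m-1$, and $\rho=-(w^2)_m$. Applying $\partial$ gives
\[
\partial f-wf+fw=-\partial\rho .
\]
In particular, $\partial\rho$ is a cycle of $J\Kc\otimes\TT$.

There is an element $g=1+g_1+\cdots+g_{m-1}$ of degree $0$ in $X\otimes\TT$ with $\partial g=-gw$ in lengths less than $m$. Indeed, suppose this holds in lengths less than $j$, where $j<m$. Then $\partial(gw)_j=(g(\partial w-w^2))_j=0$, since $JX=0$. The coefficients of $(gw)_j$ are thus cycles of positive degree in $X$, and we can solve for $g_j$. In lengths less than $m$ we also have $\partial(g^{-1})=wg^{-1}$. Since $f$ has no component of length $0$, we obtain in $(J\otimes_Q X)\otimes\TT$ that
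\[
\partial(gfg^{-1})=g(\partial f-wf+fw)g^{-1}=-\partial\rho.
\]
By hypothesis, the coefficients of $\partial\rho$ of degree at least $2$ are therefore boundaries in $J\Kc$. The only other coefficients belong to words $T_hT_{h'}$ with $|h|=|h'|=1$, and they are boundaries in $J\Kc$ because $hh'=0$.

Hence $\partial\rho=\partial f_m$ for some $f_m\in J\Kc\otimes\TT$. As $\Kc$ is acyclic, $f_m-\rho=\partial w_m$ for some $w_m\in\Kc\otimes\TT$. The coefficients of $\partial w_m$ lie in $\mm^2\Kc$, so those of $w_m$ lie in $\mm\Kc$. This completes the induction.
\end{proof}

The next lemma provides the tool for checking the injectivity. In residue characteristic $0$, the modules $B_{a,b}$ are the multiplier ideals of $I^a\mm^b$.

\begin{Lemma}
\label{modules}
Assume that $Q$ is complete, that $K$ is infinite, and that $I$ is a proper ideal with $\ell=\ell(I)\geq2$. Then there are a $Q$-module $B$, submodules $B_{a,b}$ for $a,b\geq0$ with $B_{0,0}=B$, a linear map $\varphi\colon B\to Q$, and an element $c\in B_{0,n-1}$ with the following properties.
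\begin{enumerate}
\item[(a)] $IB_{a,b}\subseteq B_{a+1,b}\subseteq B_{a,b+1}$ and $\mm B_{a,b}\subseteq B_{a,b+1}\subseteq B_{a,b}$.
\item[(b)] The subcomplex $N^a=\bigoplus_{i=0}^n B_{a,n-i}\otimes\Kc_i$ of $B\otimes\Kc$ is exact for all $a\geq0$.
\item[(c)] $B_{a,0}\subseteq I^{a-\ell+1}B$ for $a\geq\ell$.
\item[(d)] $\varphi(c)=1$ and $Ic\subseteq\mm B_{1,n-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\chara K=0$, let $Y$ be a projective resolution of singularities of the blow-up of $\Spec Q$ along $I\mm$, and let $\Ac=\Oc_Y$. If $\chara K>0$, let $Y$ be that blow-up, and let $\Ac$ be the integral closure of $\Oc_Y$ in an algebraic closure of the function field. The ideal sheaves $\Lc=I\Oc_Y$ and $\Mc=\mm\Oc_Y$ are invertible and globally generated, and $\Mc$ defines the closed fibre $E$.

We use the following vanishing theorem: if $\mathcal N$ is a semiample line bundle on $Y$ which is big over $Q$, then
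\begin{equation}
\label{vanishing}
H^i_E(Y,\Ac\otimes\mathcal N^{-1})=0\qquad\text{for } i<n.
\end{equation}
For $\chara K=0$ this is \cite[Theorem B]{Mu}, combined with the duality in \cite[p.~188]{Li1}. For $\chara K>0$ it is Bhatt's theorem \cite{Bh}, in the form \cite[Corollary 3.7]{BMP}. Since $Y\to\Spec Q$ is birational, bigness is automatic. The groups in (\ref{vanishing}) also vanish for $i>n=\dim Y$.

Let $(-)^\vee=\Hom_Q(-,H^n_\mm(Q))$ be the Matlis dual, and put
\[
U_{a,b}=H^n_E(Y,\Ac\otimes\Lc^{-a}\Mc^{-b}),\qquad B_{a,b}=U_{a,b}^\vee .
\]
Let $\varphi$ be the dual of the natural map $H^n_\mm(Q)\to U_{0,0}$.

(a) An inclusion between two of the sheaves $\Lc^{-a}\Mc^{-b}$ has a cokernel supported in dimension less than $n$. It therefore induces a surjection between the modules $U_{a,b}$, and an injection between their duals. We use these injections to regard all $B_{a,b}$ as submodules of $B=B_{0,0}$. Now (a) follows, because $\Lc\subseteq\Mc$, and because elements of $I$ and $\mm$ are sections of $\Lc$ and $\Mc$.

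(b) As $x_1,\ldots,x_n$ generate $\Mc$, the Koszul complex with terms $\Mc^{-i}\otimes\Kc_i$ is locally split exact. Tensor it with $\Ac\otimes\Lc^{-a}$. By (\ref{vanishing}), all terms have local cohomology only in degree $n$, so the complex stays exact after applying $H^n_E$. Its dual is $N^a$, by the self-duality of $\Kc$.

(c) Since $K$ is infinite, $I$ has a reduction generated by $\ell$ elements, and these generate $\Lc$. Apply the argument of (b) to their Koszul complex, tensored with $\Ac\otimes\Lc^{\ell-a}$. It shows that $B_{a,0}\subseteq IB_{a-1,0}$ for $a\geq\ell$, and (c) follows.

(d) The Koszul complex in (b) also gives the resolution
\[
0\to\Mc^{1-n}\otimes\Kc_n\to\cdots\to\Mc^{-1}\otimes\Kc_2\to\Oc_Y\otimes\Kc_1\to\Oc_Y\to\Oc_E\to0 .
\]
It stays exact after tensoring with the torsion-free sheaf $\Ac\otimes\Lc^{-a}$. By (\ref{vanishing}) we get an isomorphism
\[
G_a:=H^0(E,(\Ac\otimes\Lc^{-a})|_E)\cong\Ker\bigl(U_{a,n-1}\xrightarrow{(x_1,\ldots,x_n)}U_{a,n-2}^{\,n}\bigr).
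\]
Consequently $G_a^\vee=B_{a,n-1}/\mm B_{a,n-2}$. These identifications are compatible with the maps $G_1\to G_0$ given by the elements $f\in I$, viewed as sections of $\Lc$. Comparing the resolution above with the resolution $\Kc$ of $K$, we see that $H^n_\mm(Q)\to U_{0,n-1}$ sends a generator of the socle to $1\in G_0$.

We claim that $1$ is not a sum $\sum_i f_is_i$ with $f_i\in I$ and $s_i\in G_1$. Such an equation would already hold on the closed fibre $E'$ of an integral scheme that is finite and surjective over $Y$. Now $E'$ maps onto the closed fibre of the blow-up of $I$. That fibre has dimension $\ell-1\geq1$, and $\Lc$ is the pull-back of an ample bundle on it. So $E'$ contains an integral projective curve on which $\Lc$ has positive degree. All $s_i$ vanish on this curve, a contradiction.

Hence some element of $G_0^\vee=\Hom_K(G_0,K)$ is nonzero on $1$ and zero on all products $fs$ with $f\in I$ and $s\in G_1$. Lift it to $c\in B_{0,n-1}$. The endomorphism $\varphi(c)$ of $H^n_\mm(Q)$ is nonzero on the socle, so it is a unit, and we may assume that $\varphi(c)=1$. For $f\in I$, the element $fc\in B_{1,n-1}$ vanishes on $G_1$. This means that $fc\in\mm B_{1,n-2}$.
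\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Passing to the completion of $Q[z]_{\mm Q[z]}$ changes neither $\ell=\ell(I)$ nor the two sides of Serre's inequality. So we may assume that $Q$ is complete and $K$ is infinite. If $\ell\leq1$, then $I$ is principal and the assertion is clear. Let $\ell\geq2$. We verify the hypotheses of Lemma~\ref{criterion} for $J=I^k$.

The space $H_1(R)\cong J/\mm J$ is spanned by classes of cycles $g\theta$, where $g\in I^{k-1}$ and $\theta\in\Kc_1$ with $\partial\theta\in I$. Since $2k-2\geq k$, the product of two such cycles is zero.

We now use Lemma~\ref{modules}. The module $(Jc+B_{k,n})/B_{k,n}$ is annihilated by $\mm$. Choose $f_1,\ldots,f_r\in J$ such that the elements $f_jc$ form a $K$-basis of it. By (a) and (d) we have $Jc\subseteq\mm B_{k,n-2}$, so $f_jc=\partial z_j$ with $z_j\in B_{k,n-2}\otimes\Kc_1$. Consider the subcomplexes
\[
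N=N^k+\sum_jQz_j+Jc\qquad\text{and}\qquad\Omega=N^0+Qc
\]
of $B\otimes\Kc$. By (a) we have $J\Omega\subseteq N\subseteq\Omega$ and $c\otimes\Kc\subseteq\Omega$.

Since $\mm z_j\subseteq N^k$, the complex $N/N^k$ consists of two vector spaces in degrees $1$ and $0$, and its differential is bijective. Thus $N$ is exact by (b). Since $\Omega/N^0$ is concentrated in degree $0$, it follows that $\Omega/N$ is a complex of $R$-modules with $H_i(\Omega/N)=0$ for $i>0$. The chain map $\Kc/J\Kc\to\Omega/N$, $e\mapsto c\otimes e$, therefore extends degree by degree to a chain map $X\to\Omega/N$. This induces a chain map
\[
J\otimes_QX\longrightarrow J\Omega/JN .
\]

Let $i\geq2$, and let $f\in J\Kc_i$ be a cycle that is a boundary in $J\otimes_QX$. Then $c\otimes f=\partial y+v$ with $y\in J\Omega$ and $v\in JN_i$. As $i\geq2$, we have $JN_i=JN^k_i\subseteq N^{2k}_i$. So $v$ is a cycle of the exact complex $N^{2k}$, say $v=\partial v'$ with $v'\in N^{2k}$. Applying $\varphi\otimes\Kc$, which we denote again by $\varphi$, gives
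\[
f=\partial\bigl(\varphi(y)+\varphi(v')\bigr).
\]
Here $\varphi(y)\in J\Kc$. By (c) we have $\varphi(v')\in I^{2k-\ell+1}\Kc$, and this is contained in $J\Kc$ because $k\geq\ell-1$. Hence $f$ is a boundary in $J\Kc$, as required.
\end{proof}

\section{Proof of Theorem 2}

Fix $k\geq2$. Let $A$ be $\ZZ$ or a field, and let $S=A[x_1,\ldots,x_n]$. For $u\in\ZZ^n$ let $\xb^u$ be the corresponding Laurent monomial, and let $u=u^+-u^-$ be the decomposition into positive and negative parts. Put $\one=(1,\ldots,1)$.

To a finite set $P\subset\ZZ_{>0}^n$ we attach the $A$-linear map $F\colon S\to A$ with $F(\xb^{u-\one})=1$ for $u\in P$ and $F=0$ on all other monomials. Let $L$ be the ideal $\{f\in S: F(fS)=0\}$. The following facts are immediate.
\begin{enumerate}
\item[(L1)] A monomial lies in $L$ if it divides no $\xb^{u-\one}$ with $u\in P$.
\item[(L2)] The binomial $\xb^w(\xb^{v^+}-\xb^{v^-})$ lies in $L$ if, for all $u\geq\one+w+v^-$, one has $u\in P$ exactly when $u+v\in P$.
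\item[(L3)] $\xb^u\prod_i(\xb^{v_i}-1)=\xb^w\prod_i(\xb^{v_i^+}-\xb^{v_i^-})$, where $w$ is the componentwise minimum of the vectors $u+\sum_{i\in G}v_i$ over all sets $G$ of indices.
\end{enumerate}

\begin{Lemma}
\label{product}
Let $I_0\subseteq L$ be an ideal, and let $a\in S$ satisfy $F(a)=1$ and $x_ia\in I_0^k$ for all $i$. Let $Q$ be a regular local $A$-algebra with regular system of parameters $x_1,\ldots,x_n,y_1,\ldots,y_r$, where $r\geq1$. Then $I=I_0Q+(y_1)$ is a proper ideal, and $Q/I^k$ is not Golod.
\end{Lemma}

\begin{proof}
For $f\in L$ we have $0=F(fa)=f(0)$, so $I\subseteq\mm$. Put $y=y_1^ky_2\cdots y_r$, and consider the class $\eta=\sum_{u\in P}[1/(\xb^uy)]$ in $H^{n+r}_\mm(Q)$. For $f\in S$ we have
\[
f\eta=\sum_{u\geq\one}F(f\xb^{u-\one})\,[1/(\xb^uy)].
\]
Hence $\eta$ is annihilated by $LQ+(y_1^k,y_2,\ldots,y_r)$, which contains $I^k$. On the other hand, $ay_1^{k-1}\eta=[1/(x_1\cdots x_ny_1\cdots y_r)]\neq0$. So $ay_1^{k-1}\notin I^k+(y_2,\ldots,y_r)$.

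In the Koszul complex of $Q/I^k$, the elements $ae_1\wedge\cdots\wedge e_n$ and $y_1^{k-1}e_{n+1}$ are cycles. The coefficient of $e_1\wedge\cdots\wedge e_{n+1}$ in any boundary lies in $(y_2,\ldots,y_r)$. Thus the product of the two cycles is not a boundary, and (\ref{massey}) has no solution.
\end{proof}

Both constructions use a polygon with $m=2k+1$ vertices. Choose vectors $\nu_i\in\mathbb Q^2$, $i\in\ZZ/m$, with sum $0$, which approximate the consecutive vertices of a regular $m$-gon centered at the origin. If the approximation is close enough, then $\langle\nu_j,\nu_i\rangle<\langle\nu_i,\nu_i\rangle$ for $j\neq i$. Moreover, for $1\leq r\leq k$, the origin is interior to the triangle with vertices $\nu_i,\nu_{i+r},\nu_{i+r+k}$, because the three gaps $r$, $k$ and $k+1-r$ are less than $m/2$. Put
\[
V_0=\{(\langle\nu_j,\xi\rangle)_j:\xi\in\mathbb R^2\}\subset\mathbb R^m,\qquad
\delta_i=-\sigma\left(\frac{\langle\nu_j,\nu_i\rangle}{\langle\nu_i,\nu_i\rangle}\right)_j\in V_0,
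\]
where the integer $\sigma>0$ is chosen so that all $\delta_i$ are integral. Then:
\begin{enumerate}
\item[(P1)] The entries of any $v\in V_0$ have sum $0$.
\item[(P2)] The $i$th entry of $\sigma\one+\delta_i$ is $0$, and its other entries are positive.
\item[(P3)] For $1\leq r\leq k$, no $v\in V_0$ has $v_i>0$, $v_{i+r}\geq0$ and $v_{i+r+k}\geq0$.
\end{enumerate}
Note that the $k$ pairs $\{i+r,i+r+k\}$ partition the indices other than $i$.

\begin{proof}[Proof of Theorem~\ref{two}(a)]
Let $A$ be a field of characteristic $p$, and let $q\geq k$ be a power of $p$. Take $n=m$ and
\[
P=\ZZ^m_{>0}\cap(q\sigma\one+V_0),\qquad a=(x_1\cdots x_m)^{q\sigma-1}.
\]
By (P1), the set $P$ is finite and $L$ is graded. Clearly $F(a)=1$. We show that $x_ia\in L^k$.

Put $u'=q(\sigma\one+\delta_i)$ and $b=x_i\xb^{u'-\one}$. By (P2), $b$ is a monomial of $S$. We have $b-x_ia=x_ia(\xb^{\delta_i}-1)^q$, and this lies in $L^q$ by (L2) and (L3). Write $b=b_1\cdots b_k$, where $b_r$ is the part of $b$ in the variables $x_{i+r}$ and $x_{i+r+k}$. If $b_r$ divided $\xb^{u-\one}$ for some $u\in P$, then $u-u'$ would violate (P3). So $b_r\in L$ by (L1), and $b\in L^k$.

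Now apply Lemma~\ref{product}, with $I_0=L$, to the localization of a polynomial ring in at least $m+1=2k+2$ variables at its graded maximal ideal.
\end{proof}

In this proof the Frobenius map moves $x_ia$ to a monomial that does not involve $x_i$. For part (b) we work over $A=\ZZ$ and use polynomial extrapolation instead. Let $\rho$ be a large integer, let $t^0=(k,\rho,\ldots,\rho)\in\ZZ^k$, and put
\[
\Delta=\{t^0+s: s\in\NN^k,\ |s|<k\},
\]
where $|s|$ is the sum of the entries of $s$. By Newton's interpolation formula there are integers $c_t$ with
\begin{equation}
\label{newton}
\sum_{t\in\Delta}c_t\,\pi(t)=\pi(0)
\end{equation}
for all polynomials $\pi$ of degree less than $k$ with rational coefficients.

\begin{Lemma}
\label{transport}
Let $\kappa\colon\ZZ^k\to\ZZ$ be a linear form with $\kappa\geq k$ on $\Delta$, and let $y_1,\ldots,y_k,\zeta$ be indeterminates. Then $\sum_{t\in\Delta}c_ty^t(\zeta^{\kappa(t)}-1)$ is an integer combination of terms of the following kind. Each term is the product of a monomial and $k$ factors taken from $y_1-1,\ldots,y_k-1,\zeta-1$, and it involves only monomials $y^t\zeta^l$ with $t\in\Delta$ and $0\leq l\leq\kappa(t)$.
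\end{Lemma}

\begin{proof}
It suffices to find such an expression with at least $k$ factors in each term, since surplus factors can be multiplied out. Expand $\zeta^{\kappa(t)}-1=\sum_{l=1}^{\kappa(t)}\binom{\kappa(t)}{l}(\zeta-1)^l$. The terms with $l\geq k$ have the desired form. For $1\leq l<k$, expand also $y^{t-t^0}$ in powers of $y-1$. The coefficient of $y^{t^0}(y-1)^s(\zeta-1)^l$, where $|s|<k$, is
\[
\sum_{t\in\Delta}c_t\binom{\kappa(t)}{l}\binom{t-t^0}{s}.
\]
By (\ref{newton}) it vanishes if $l+|s|<k$. The remaining terms involve only the permitted monomials, because $l<k\leq\kappa$ on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(b)]
{\em Step 1: a finite set of lattice points.} Let $\Lambda$ be the direct sum of $\ZZ^k$, with basis $e_1,\ldots,e_k$, and the free abelian group on $g_0,h_0,\ldots,g_k,h_k$. Put $\tau=k+1$, and define linear forms $\psi_0,\ldots,\psi_k$ on $\Lambda$ by
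\begin{gather*}
\psi_j(t)=t_2-\tau t_1\quad\text{for } t\in\ZZ^k,\qquad \psi_j(g_j)=-1,\qquad\psi_j(h_j)=-k\tau,\\
\psi_i(g_j)=0\quad\text{and}\quad\psi_i(h_j)=\tau\quad\text{for } i\neq j.
\end{gather*}
For $t\in\ZZ^k$ put $\kappa(t)=t_2-\tau^2t_1$. Let $\mathcal D$ be the set of the vectors $e_\beta$, $e_\beta+\kappa(e_\beta)g_j$, $g_j$ and $h_j$, and put $N=\rho-2$. We choose $\rho$ so large that $\kappa\geq k$ on $\Delta$, and that $\sum_i|\psi_i(d)|\leq N$ for all $d\in\mathcal D$.

Let $\overline T$ consist of the points
\[
t+lg_j\quad(0\leq l\leq\kappa(t))\qquad\text{and}\qquad t+\kappa(t)g_j+lh_j\quad(0\leq l\leq t_1),
\]
for $t\in\Delta$ and $0\leq j\leq k$. At the endpoint $\omega_j(t)=t+\kappa(t)g_j+t_1h_j$ we have $\psi_j=0$, and $\psi_i=t_2$ for $i\neq j$. Let $T$ be $\overline T$ with all endpoints removed. Since $\rho\leq t_2\leq\rho+k-1$ on $\Delta$, the definitions give
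\begin{equation}
\label{bounds}
1\leq\psi_i\leq N\ \text{ on } T,\qquad\qquad\sum_{i=0}^k(\psi_i-1)\geq k\rho-k-1\geq kN\ \text{ on }\overline T.
\end{equation}

There is a finite set $\mathcal F$ of linear forms $\Lambda\to\ZZ$, all at least $k$ on $\overline T$, with the following property.
\begin{enumerate}
\item[(S)] If $t'\in T$ and $\emptyset\neq C\subseteq\overline T$ satisfy $\lambda(t')\geq\min_C\lambda$ for all $\lambda\in\mathcal F$, then $t'$ lies in the convex hull of $C$.
\end{enumerate}
Indeed, if $t'$ is not in the convex hull of $C$, choose an integral linear form $\lambda$ with $\lambda(t')<\min_C\lambda$. The component of $t'$ in $\ZZ^k$ is $t^0+s$ with $|s|<k$, so $s_\beta=0$ for some $\beta$. The $\beta$th coordinate is then a linear form that is positive on $\overline T$ and takes its minimum at $t'$. Add a large multiple of it to $\lambda$. Doing this for each of the finitely many pairs $(t',C)$ yields $\mathcal F$.

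A {\em box} is a tuple $(t;d_1,\ldots,d_r)$ with $0\leq r\leq k$ and $d_i\in\mathcal D$, subject to two conditions: the distinct $d_i$ are part of a basis of $\Lambda$, and all the {\em corners} $t+\sum_{i\in G}d_i$ lie in $\overline T$. By the first condition, every lattice point in the convex hull of the corners is a corner.

\medskip
{\em Step 2: the ideal.} Let $S$ be the polynomial ring over $\ZZ$ in the variables $z_0,\ldots,z_k$ and $x_{\lambda,\alpha,i}$, where $\lambda\in\mathcal F$, $\alpha\in\ZZ/(k+1)$ and $i\in\ZZ/m$. Let $n$ be the number of variables, and write $\xb^u$ for monomials in all of them. We call $\alpha$ the {\em color} of $x_{\lambda,\alpha,i}$. The $m$ variables with given $\lambda$ and $\alpha$ form a {\em layer}.

Let $\Psi\colon\Lambda\to\ZZ^n$ be the linear map for which $\Psi(t)$ has the entry $\psi_j(t)$ at $z_j$ and the entry $\sigma\lambda(t)$ at $x_{\lambda,\alpha,i}$. Let $V\subset\mathbb R^n$ be the direct sum of one copy of $V_0$ for each layer. Put
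\[
P=\ZZ^n_{>0}\cap(\Psi(T)+V),\qquad a=\sum_{t\in\Delta}c_t\xb^{\Psi(t)-\one},\qquad I_0=L\cap(z_0,\ldots,z_k)^N .
\]
By (P1), if $u\in\Psi(t)+V$, then the entries of $u$ in the layer $(\lambda,\alpha)$ have mean $\sigma\lambda(t)$. In particular $P$ is finite. We have $F(a)=1$ by (\ref{newton}), and $z_j^N\in I_0$ by (\ref{bounds}) and (L1).

\medskip
{\em Step 3: elements of $I_0^k$.} Let $x$ be a variable and $(t;d_1,\ldots,d_r)$ a box. If $x=x_{\lambda,\alpha,i}$, let $\delta\in V$ be the vector $\delta_i$ placed in the layer of $x$. If $x=z_j$, we put $\delta=0$ and assume that $r=k$. For $l\geq0$ consider
\begin{equation}
\label{difference}
x\,\xb^{\Psi(t)-\one+l\delta}\,(\xb^\delta-1)^{k-r}\prod_{s=1}^r(\xb^{\Psi(d_s)}-1).
\end{equation}
We claim that this lies in $I_0^k$, provided that no negative exponent occurs when it is multiplied out.

By (L3), the element (\ref{difference}) is a monomial $\xb^w$ times $k$ binomials. The factors $\xb^{\delta^+}-\xb^{\delta^-}$ lie in $L$ by (L2). Assign to $d_1,\ldots,d_r$ distinct colors, all different from the color of $x$ if it has one. Let $d$ be one of the $d_s$, and let $\xb^{w'}$ be the part of $\xb^w$ in the variables of the color assigned to $d$. We show that
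\[
\xb^{w'}\bigl(\xb^{\Psi(d)^+}-\xb^{\Psi(d)^-}\bigr)\in L .
\]

Let $C$ be the set of corners of the box obtained by omitting $d_s$, and let $u\geq\one+w'+\Psi(d)^-$. For each $\lambda\in\mathcal F$, the entries of $u$ in the layer of the assigned color are at least $\sigma\min_C\lambda$. Suppose that $u\in P$, say $u\in\Psi(t')+V$ with $t'\in T$. Taking means in these layers and using (S), we find that $t'\in C$. Hence $t'+d\in\overline T$. Since $u+\Psi(d)$ has positive entries, $t'+d$ is not an endpoint, and so $u+\Psi(d)\in P$. The converse follows in the same way, with $C+d$ and $-d$ in place of $C$ and $d$. Thus (L2) applies.

So far we have written (\ref{difference}) as a monomial times $k$ elements of $L$, and we have not used the part of $\xb^w$ in the variables $z_j$. Let $n_1,\ldots,n_k$ be the orders of the $k$ binomials with respect to $(z_0,\ldots,z_k)$. By the choice of $\rho$, each $n_s$ is at most $N$. By (\ref{bounds}), the $z$-degree of $\xb^w$ is at least $\sum_s(N-n_s)$. We can therefore distribute the $z$-part of $\xb^w$ so that each of the $k$ factors lies in $(z_0,\ldots,z_k)^N$. This proves the claim.

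\medskip
{\em Step 4: $xa\in I_0^k$ for every variable $x$.} First let $x=z_j$. We apply Lemma~\ref{transport} twice, and multiply each time by $x\xb^{-\one}$. The first time we use the form $\kappa$ and substitute $y^t=\xb^{\Psi(t)}$ and $\zeta=\xb^{\Psi(g_j)}$. The second time we use the form $t\mapsto t_1$ and substitute $y^t=\xb^{\Psi(t+\kappa(t)g_j)}$ and $\zeta=\xb^{\Psi(h_j)}$. All the resulting terms have the form (\ref{difference}). No negative exponent occurs, since $\psi_j$ is the only form that vanishes at one of the points involved. By Step 3,
\[
z_ja\equiv\sum_{t\in\Delta}c_t\,z_j\xb^{\Psi(\omega_j(t))-\one}\pmod{I_0^k}.
\]
Each monomial on the right is divisible by $\prod_{i\neq j}z_i^N$, so it lies in $I_0^k$.

Now let $x=x_{\lambda,\alpha,i}$. Apply Lemma~\ref{transport} to the restriction of $\lambda$ to $\ZZ^k$, substitute $y^t=\xb^{\Psi(t)}$ and $\zeta=\xb^\delta$, and multiply by $x\xb^{-\one}$. By (P2) no negative exponent occurs. By Step 3, $xa$ is congruent modulo $I_0^k$ to a combination of the monomials
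\[
b=x\,\xb^{u'-\one},\qquad\text{where } u'=\Psi(t)+\lambda(t)\delta\ \text{ and }\ t\in\Delta .
\]
For $1\leq r\leq k$, let $b_r$ be the part of $b$ in the two variables $x_{\lambda,\alpha,i+r}$ and $x_{\lambda,\alpha,i+r+k}$ together with all variables of color $\alpha+r$. Suppose that $b_r$ divides $\xb^{u-\one}$, where $u\in P$ lies in $\Psi(t')+V$ with $t'\in T$. Taking means in the layers of color $\alpha+r$ and applying (S) with $C=\{t\}$ gives $t'=t$. Then $u-u'\in V$, and in the layer of $x$ this vector violates (P3). So $b_r\in L$ by (L1). The $b_r$ involve disjoint sets of variables and no $z_j$, and the $z$-degree of $b$ is at least $kN$ by (\ref{bounds}). Hence $b\in I_0^k$.

\medskip
By Lemma~\ref{product}, every regular local ring $Q$ of dimension greater than $n$ has an ideal $I=I_0Q+(y_1)$ such that $Q/I^k$ is not Golod. Since
\[
(z_0^N,\ldots,z_k^N)\subseteq I_0\subseteq(z_0,\ldots,z_k)^N,
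\]
the complete intersection $(z_0^N,\ldots,z_k^N,y_1)$ is a reduction of $I$. Thus $\ell(I)=k+2$.
\end{proof}

\section{Proof of Theorem 3}

As in \cite{He}, we find Koszul cycles whose products are zero. In place of Jacobians we use divided differences, which appear in another form in \cite{HA}.

Let $\Kc$ be the Koszul complex of $S$ on $x_1,\ldots,x_n$, with $\deg e_i=a_i$, and let $\varepsilon$ be an indeterminate. Let $\theta_i$ be the $K[\varepsilon]$-algebra endomorphism of $\Kc[\varepsilon]$ that multiplies $x_i$ and $e_i$ by $(1+\varepsilon)^{a_i}$ and fixes the other generators. It commutes with $\partial$. For $g\in S[\varepsilon]$ and an exterior monomial $e$ put
\[
D_i(ge)=\frac{\theta_i(g)-g}{x_i}\,e_i\wedge e .
\]
Checking separately the cases in which $e_i$ does and does not occur in $e$, one finds that $\partial D_i+D_i\partial=\theta_i-1$. Hence $D=\sum_i\theta_1\cdots\theta_{i-1}D_i$ satisfies
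\[
\partial D+D\partial=\theta_1\cdots\theta_n-1 .
\]

Let $\mathfrak a=(I,\varepsilon)\subset S[\varepsilon]$. Each $\theta_i$ is the identity modulo $\varepsilon$, so it preserves $\mathfrak a$. For $g_1,\ldots,g_k\in I$ we have
\[
\frac{\theta_i(g_1\cdots g_k)-g_1\cdots g_k}{x_i}=\sum_{s=1}^k\theta_i(g_1\cdots g_{s-1})\,\frac{\theta_i(g_s)-g_s}{x_i}\,g_{s+1}\cdots g_k\in\mathfrak a^k .
\]
Thus $D(I^k\Kc)\subseteq\mathfrak a^k\Kc[\varepsilon]$.

Let $z\in\Kc$ be homogeneous of degree $j$, and suppose that it represents a nonzero class in $H_{\geq1}(S/I^k)$. Then $j$ is a shift in the resolution of $I^k$. Let $r=1$ if $\chara K=0$, and otherwise let $r$ be the largest power of $p$ that divides $j$. Then $r\leq q$, and $\binom jr\neq0$ in $K$. Compare the coefficients of $\varepsilon^r$ in
\[
((1+\varepsilon)^j-1)z=\partial D(z)+D(\partial z).
\]
Since $\partial z\in I^k\Kc$, this shows that $z$ differs by a boundary from an element of $I^{k-r}\Kc\subseteq I^{k-q}\Kc$. As $2(k-q)\geq k$, any two such representatives have product zero modulo $I^k$. So (\ref{massey}) is solved by taking $\gamma=0$ on all sequences of length at least $2$, and $S/I^k$ is Golod. \qed

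\end{document}
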